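\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{\mathscr{H}}
\newcommand{\Zen}{\mathscr{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\lle}{[\![}
\newcommand{\rre}{]\!]}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Relative norms and a short proof of the Farahat-Higman property\\
for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
A theorem of M\'eliot states that the structure constants of the Geck-Rouquier basis of the center of the Iwahori-Hecke algebra $\IH_{n,q}$ are polynomials in $n$, $q$ and $q^{-1}$. We deduce it from two elementary computations with sums indexed by the subsets of $\{1,\ldots,n\}$. The same computations give the filtration of Francis and Wang, and a bound on the degree in $n$.

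\medskip
\textbf{R\'esum\'e.}
D'apr\`es un th\'eor\`eme de M\'eliot, les constantes de structure de la base de Geck-Rouquier du centre de $\IH_{n,q}$ sont des polyn\^omes en $n$, $q$ et $q^{-1}$. Nous le d\'eduisons de deux calculs \'el\'ementaires sur des sommes index\'ees par les parties de $\{1,\ldots,n\}$. Ces calculs fournissent aussi la filtration de Francis et Wang, et une majoration du degr\'e en $n$.

\medskip
\textbf{Keywords:} Iwahori-Hecke algebras, Geck-Rouquier basis, relative norms.
\end{quote}
\bigskip

This paper gives a short proof that the multiplication table of the center $\Zen_{n,q}$ of the Hecke algebra $\IH_{n,q}$ is polynomial in $n$. For the symmetric group algebras, this property goes back to Farahat and Higman \cite{FH59}. In $\IH_{n,q}$, the role of the conjugacy classes is played by the \textbf{Geck-Rouquier elements} $\Gamma_\lambda$, where $\lambda$ is a partition of $n$. We only use their defining properties, see \cite{GR97,Fra99}:
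\begin{enumerate}
\item The $\Gamma_\lambda$ form a basis of $\Zen_{n,q}$, and their coefficients in the standard basis $(T_\omega)_{\omega\in\sym_n}$ belong to $\Z[q,q^{-1}]$.
\item If $\omega$ has minimal length in its conjugacy class, then the coefficient of $T_\omega$ in $\Gamma_\lambda$ is $1$ when $\omega$ has cycle type $\lambda$, and $0$ otherwise.
\end{enumerate}
Now let $\lambda$ be a partition of any size, with $\ell(\lambda)$ parts. For $n\geq|\lambda|+\ell(\lambda)$, the partition $\lambda\rightarrow n$ of $n$ is obtained by adding $1$ to each part of $\lambda$ and then appending parts equal to $1$, and we write $\Gamma_{\lambda,n}=\Gamma_{\lambda\rightarrow n}$. For smaller $n$, we set $\Gamma_{\lambda,n}=0$.

\begin{theorem}\label{main}
For any partitions $\lambda$ and $\mu$, there are polynomials $a_{\lambda\mu}^{\nu}(n,q)\in\Q[n,q,q^{-1}]$ such that, for every $n\geq 0$,
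$$\Gamma_{\lambda,n}\,\Gamma_{\mu,n}=\sum_{|\nu|\leq|\lambda|+|\mu|}a_{\lambda\mu}^{\nu}(n,q)\,\Gamma_{\nu,n}.$$
More precisely, $a_{\lambda\mu}^{\nu}(n,q)$ is a $\Z[q,q^{-1}]$-linear combination of integer-valued polynomials in $n$ of degree at most $|\lambda|+|\mu|-|\nu|$.
\end{theorem}

The restriction $|\nu|\leq|\lambda|+|\mu|$, and the independence of $n$ in the case of equality, are due to Francis and Wang \cite[Theorem 1.1]{FW09}, who use earlier results on symmetric polynomials in Jucys-Murphy elements. They conjectured the polynomiality, which is the main theorem of M\'eliot \cite{Mel10}. His argument is the only one that we know of; the later work of Ryba \cite{Ryb22} takes the theorem as an input. It builds a Hecke algebra of composed permutations and a projective limit of such algebras, and then appeals to the theorem of Francis and Wang, to a change of basis due to Lascoux \cite{Las06}, and to a stability property of the transition matrices between monomial and elementary symmetric functions.

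We keep from \cite{Mel10} the idea of multiplying norms instead of conjugacy classes, but we need none of these tools. We attach to \emph{every} element $h$ of a small algebra $\IH_{k,q}$ a norm $N_{k,n}(h)\in\IH_{n,q}$, and we prove two facts:
\begin{itemize}
\item A product of norms is a sum of norms of elements that do not depend on $n$. This comes from rearranging a sum over pairs of subsets.
\item The relevant coefficients of $N_{k,n}(h)$ are explicit combinations of binomial coefficients. In particular, the norm of $\Gamma_\lambda$ is a non-zero multiple of $\Gamma_{\lambda,n}$, up to terms $\Gamma_{\nu,n}$ with $|\nu|<|\lambda|$.
\end{itemize}

Our notations are as follows. We write $\lle a,b\rre=\{a,a+1,\ldots,b\}$. Permutations are composed from right to left, $s_i=(i,i+1)$, and the length $\ell(\omega)$ is the number of inversions of the word $\omega(1)\cdots\omega(n)$. The \textbf{code} of a partition $\lambda$ of $k$ is the set $\code(\lambda)=\lle1,k\rre\setminus\{\lambda_1,\lambda_1+\lambda_2,\ldots\}$; for instance, $\code(3,2)=\{1,2,4\}$. Throughout, $\xi=1-q^{-1}$.

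\section{Subsets and relative norms}

We start with standard facts, for which we refer to \cite{Mat99}. The \textbf{Iwahori-Hecke algebra} $\IH_{n,q}$ is the $\C(q)$-algebra with basis $(T_\omega)_{\omega\in\sym_n}$ in which $T_\sigma T_\tau=T_{\sigma\tau}$ whenever $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$, and in which the generators $S_i=T_{s_i}$ satisfy $S_i^2=(q-1)S_i+q$. It contains $\IH_{k,q}$ for $k\leq n$, and $T_\omega\mapsto T_{\omega^{-1}}$ is an anti-automorphism. We use the abbreviation
$$\omega\cdot h=q^{-\ell(\omega)}\,T_\omega\,h\,T_{\omega^{-1}}.$$
This is not a group action, but $(\sigma\tau)\cdot h=\sigma\cdot(\tau\cdot h)$ whenever the lengths of $\sigma$ and $\tau$ add.

If $A$ is a $k$-subset of $\lle1,n\rre$, let $d_A$ be the permutation whose word lists first $A$ and then its complement, both in increasing order. For instance, $d_{\{2,5\}}=25134$ in $\sym_5$. Increasing $n$ only appends fixed points to $d_A$, and
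\begin{equation}\label{length}
\ell(d_A)=\sum_{a\in A}a-(1+2+\cdots+k).
\end{equation}
Every permutation has a unique \textbf{parabolic factorization} $d_A\,\tau$ with $|A|=k$ and $\tau$ in the Young subgroup $\sym_k\times\sym_{n-k}$, and the lengths add in this factorization. By looking at the positions of the letters $i$ and $i+1$ in the word $d_A$, one obtains, for $1\leq i<n$,
\begin{equation}\label{rule}
S_i\,T_{d_A}=\begin{cases}
T_{d_A}\,S_j\quad\text{with }j=d_A^{-1}(i)&\text{if }s_iA=A,\\
T_{d_{s_iA}}&\text{if }i\in A\text{ and }i+1\notin A,\\
(q-1)\,T_{d_A}+q\,T_{d_{s_iA}}&\text{if }i\notin A\text{ and }i+1\in A.
\end{cases}
\end{equation}
In the first case, $j<k$ if $i$ and $i+1$ are both in $A$, and $j>k$ if neither is.

For $h\in\IH_{k,q}$ and $n\geq0$, the \textbf{relative norm} of $h$ is the element
$$N_{k,n}(h)=\sum_{A\subset\lle1,n\rre,\ |A|=k}d_A\cdot h$$
of $\IH_{n,q}$; it is zero when $n<k$. Such sums were introduced by Hoefsmit and Scott and studied by Jones \cite{Jon90}. The next statement can be found in \cite{Jon90}, and we include its proof for completeness.

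\begin{proposition}\label{central}
If $h\in\Zen_{k,q}$, then $N_{k,n}(h)\in\Zen_{n,q}$.
\end{proposition}

\begin{proof}
Fix $i<n$. If $s_iA=A$, then $S_iT_{d_A}=T_{d_A}S_j$, and the anti-automorphism gives $T_{d_A^{-1}}S_i=S_jT_{d_A^{-1}}$. Since $j\neq k$, the generator $S_j$ commutes with $h$, so $S_i$ commutes with $d_A\cdot h$. The other subsets come in pairs $\{A,s_iA\}$ with $i\in A$ and $i+1\notin A$. With $u=d_A\cdot h$, such a pair contributes $v=u+q^{-1}S_iuS_i$, and both $S_iv$ and $vS_i$ are equal to $S_iu+uS_i+\xi\,S_iuS_i$.
\end{proof}

\section{Products of norms}

The following rule is an instance of the Mackey decomposition and the transitivity of relative norms, \emph{cf.} \cite{Jon90}. We prove it directly, because the point is that $n$ disappears from the elements $z_r$.

\begin{proposition}\label{product}
Let $x\in\IH_{k,q}$ and $y\in\Zen_{l,q}$. There are elements $z_r\in\IH_{k+r,q}$, $0\leq r\leq l$, such that for every $n\geq0$,
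$$N_{k,n}(x)\,N_{l,n}(y)=\sum_{r=0}^{l}N_{k+r,n}(z_r).$$
\end{proposition}

\begin{proof}
We define, without reference to $n$, two elements of $\IH_{k+r,q}$:
$$y_r=\sum_{U\subset\lle1,k\rre,\ |U|=l-r}d_{U\cup\lle k+1,k+r\rre}\cdot y\qquad\text{and}\qquad z_r=N_{k,k+r}(x\,y_r).$$
If $n<k$, both sides of the identity vanish. Suppose $n\geq k$. The terms with $r>n-k$ are zero, so in what follows $r$ runs from $0$ to $\min(l,n-k)$.

For an $r$-subset $R$ of $\lle k+1,n\rre$, set $e_R=d_{\lle1,k\rre\cup R}$. The $e_R$ are exactly the permutations that fix $1,\ldots,k$ and are increasing on $\lle k+1,k+r\rre$ and on $\lle k+r+1,n\rre$. Any $l$-subset of $\lle1,n\rre$ is uniquely a union $U\cup R$ with $U\subset\lle1,k\rre$ and $R\subset\lle k+1,n\rre$. If $r=|R|$, then
$$d_{U\cup R}=e_R\;d_{U\cup\lle k+1,k+r\rre},$$
because $e_R$ maps $U\cup\lle k+1,k+r\rre$ increasingly onto $U\cup R$, and does the same for the complements of these sets. The lengths add by \eqref{length}. Therefore $N_{l,n}(y)=\sum_r\sum_{|R|=r}e_R\cdot y_r$. As $N_{l,n}(y)$ is central and $x$ commutes with each $T_{e_R}$,
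$$N_{k,n}(x)\,N_{l,n}(y)=\sum_{|A|=k}d_A\cdot\big(x\,N_{l,n}(y)\big)=\sum_r\ \sum_{|A|=k,\ |R|=r}(d_A\,e_R)\cdot(x\,y_r).$$
For fixed $r$, the products $d_A\,e_R$ are the parabolic factorizations, with respect to $\sym_k\times\sym_{n-k}$, of the permutations that are increasing on each of the intervals $\lle1,k\rre$, $\lle k+1,k+r\rre$ and $\lle k+r+1,n\rre$. With respect to $\sym_{k+r}\times\sym_{n-k-r}$, the factorizations of the same permutations are the products $d_C\,d_D$, where $C$ is a $(k+r)$-subset of $\lle1,n\rre$ and $D$ is a $k$-subset of $\lle1,k+r\rre$. Hence the inner sum equals
$$\sum_C d_C\cdot\Big(\sum_D d_D\cdot(x\,y_r)\Big)=N_{k+r,n}(z_r),$$
as required.
\end{proof}

For instance, take $k=l=1$ and $x=y=1$. Then $z_0=1$, $y_1=q^{-1}S_1^2$, and
\begin{equation}\label{example}
z_1=q^{-1}S_1^2+q^{-2}S_1^4=(q+q^{-1})+\xi\,(q+1+q^{-1})\,S_1.
\end{equation}

\section{Codes of partitions and coefficients of norms}

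If $I=\{i_1<\cdots<i_p\}$ is a subset of $\lle1,n-1\rre$, we set $T_I=S_{i_1}\cdots S_{i_p}$. A word in distinct generators is reduced, so $T_I$ belongs to the standard basis; we denote by $[I]\,h$ its coefficient in an element $h$. For a partition $\lambda$ of $n$, the permutation underlying $T_{\code(\lambda)}$ has cycle type $\lambda$ and length $n-\ell(\lambda)$. It is minimal in its conjugacy class, since a product of fewer transpositions has more than $\ell(\lambda)$ cycles. Thus $[\code(\mu)]\,\Gamma_\lambda=\delta_{\lambda\mu}$ whenever $|\lambda|=|\mu|$.

Given a partition $\nu$, the set $K_\nu=\code(\nu\rightarrow n)$ is the same for all $n\geq|\nu|+\ell(\nu)$. It has $|\nu|$ elements, which form intervals of sizes $\nu_1,\nu_2,\ldots$ separated by gaps of size one. By the previous paragraph,
\begin{equation}\label{expansion}
z=\sum_{|\nu|+\ell(\nu)\leq n}\big([K_\nu]\,z\big)\;\Gamma_{\nu,n}\qquad\text{for every }z\in\Zen_{n,q}.
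\end{equation}

We compute these coefficients for norms by means of a scalar product, as Francis and Jones \cite{FJ05} and Lascoux \cite[\S\S3--4]{Las06} did for particular central norms\footnote{For central arguments, see also \cite{WW12}, where relative norms correspond to products of symmetric functions.}. Let $\langle\,,\rangle$ be the bilinear form given by $\langle T_\sigma,T_\tau\rangle=q^{\ell(\sigma)}\delta_{\sigma\tau}$. Right multiplication by $S_i$ is self-adjoint, as one checks on each plane spanned by $T_\omega$ and $T_{\omega s_i}$. Consequently, $\langle x\,T_{\omega^{-1}},y\rangle=\langle x,y\,T_\omega\rangle$. Below, $I+1=\{i+1:i\in I\}$, and $I_A=d_A^{-1}(I\cap A)$ is the set of the ranks in $A$ of the elements of $I\cap A$.

\begin{proposition}\label{coefficient}
Let $h\in\IH_{k,q}$, let $A$ be a $k$-subset of $\lle1,n\rre$, and let $I\subset\lle1,n-1\rre$. Then
$$[I]\,(d_A\cdot h)=\begin{cases}\xi^{|I\setminus A|}\;[I_A]\,h&\text{if }I+1\subset A,\\0&\text{otherwise.}\end{cases}$$
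\end{proposition}

\begin{proof}
The coefficient is $q^{-|I|-\ell(d_A)}\,\langle T_{d_A}h,\,T_I\,T_{d_A}\rangle$. We expand $T_I\,T_{d_A}$ by applying \eqref{rule} to the factors of $T_I$, from right to left. At each stage, the terms have the form $T_{d_B}\,y$, where $|B|=k$ and $y$ lies in the Hecke algebra of $\sym_k\times\sym_{n-k}$. When the factor $S_i$ changes the set $B$, it changes the number $|B\cap\lle1,i\rre|$, and no generator other than $S_i$ can change this number. Since $S_i$ occurs only once in $T_I$, a term whose set has been changed ends with $B\neq A$. By uniqueness of the parabolic factorization, it is then orthogonal to $T_{d_A}h$.

The remaining term is $T_{d_A}\,x_{i_1}\cdots x_{i_p}$, where $x_i$ is respectively $S_{d_A^{-1}(i)}$, $0$ and $q-1$ in the three cases of \eqref{rule}. As lengths add in parabolic factorizations, we get
$$[I]\,(d_A\cdot h)=q^{-|I|}\,\langle h,\,x_{i_1}\cdots x_{i_p}\rangle.$$
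The generators among the $x_i$ are distinct, so their product is a basis element $T_\tau$. If $i+1\notin A$ for some $i\in I$, then either $x_i=0$, or $x_i=S_j$ with $j>k$ and so $\tau\notin\sym_k$. In both cases the scalar product vanishes. If $I+1\subset A$, then $I_A\subset\lle1,k-1\rre$ and $x_{i_1}\cdots x_{i_p}=(q-1)^{|I\setminus A|}\,T_{I_A}$. We conclude with $\langle h,T_{I_A}\rangle=q^{|I\cap A|}\,[I_A]\,h$.
\end{proof}

\begin{proposition}\label{polynomial}
Let $h\in\IH_{k,q}$, and let $\nu$ be a partition. For $n\geq|\nu|+\ell(\nu)$, the coefficient $[K_\nu]\,N_{k,n}(h)$ is given by a polynomial in $n$ over $\C(q)$. This polynomial is zero if $|\nu|>k$, and has degree at most $k-|\nu|$ otherwise. If $|\nu|=k$, it is the constant $\xi^{\ell(\nu)}\,[\code(\nu)]\,h$.
\end{proposition}

\begin{proof}
Set $I=K_\nu$ and $m=|\nu|+\ell(\nu)$. Both $I$ and $I+1$ lie in $\lle1,m\rre$, so the value found in Proposition \ref{coefficient} depends only on $B=A\cap\lle1,m\rre$. Counting the $k$-subsets $A$ that give the same $B$, we obtain, for all $n\geq m$,
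$$[I]\,N_{k,n}(h)=\sum_{\substack{I+1\subset B\subset\lle1,m\rre\\|B|\leq k}}\binom{n-m}{k-|B|}\;\xi^{|I\setminus B|}\;[I_B]\,h.$$
(If $n<k$, both sides are zero.) The right-hand side is a polynomial in $n$, and the inequality $|B|\geq|I|=|\nu|$ gives the vanishing and the bound on the degree.

If $|\nu|=k$, the only term is $B=I+1$. Then $I\setminus B$ consists of the first elements of the $\ell(\nu)$ intervals of $I$. Likewise, $I\cap B$ is obtained from $B$ by removing the last element of each of its intervals. The removed elements have ranks $\nu_1,\nu_1+\nu_2,\ldots$ in $B$, so $I_B=\code(\nu)$.
\end{proof}

For instance, if $\nu=(3,2)$ and $k=5$, then $I=\{1,2,3,5,6\}$ and $B=\{2,3,4,6,7\}$. Here $I\setminus B=\{1,5\}$, and the elements $2,3,6$ of $I\cap B$ have ranks $1,2,4$ in $B$.

\section{Triangularity and the structure constants}

We can now prove Theorem \ref{main}. For a partition $\lambda$ of size $k$, we take the norm of the \emph{uncompleted} element $\Gamma_\lambda\in\Zen_{k,q}$:
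$$G_{\lambda,n}=N_{k,n}(\Gamma_\lambda).$$
It is central by Proposition \ref{central}. For the empty partition, $G_{\emptyset,n}=\Gamma_{\emptyset,n}=1$.

\begin{proof}[Proof of Theorem \ref{main}]
The letters $P$, $Q$ and $R$ will denote polynomials in $n$ over $\C(q)$. By \eqref{expansion} and Proposition \ref{polynomial},
\begin{equation}\label{triangular}
G_{\lambda,n}=\xi^{\ell(\lambda)}\,\Gamma_{\lambda,n}+\sum_{|\nu|<|\lambda|}P_{\lambda\nu}(n)\,\Gamma_{\nu,n},\qquad\deg P_{\lambda\nu}\leq|\lambda|-|\nu|.
\end{equation}
This holds for every $n\geq0$, because $\Gamma_{\nu,n}=0$ for the values of $n$ that Proposition \ref{polynomial} does not cover. Since $\xi$ is invertible in $\C(q)$, induction on $|\lambda|$ gives
$$\Gamma_{\lambda,n}=\sum_{|\rho|\leq|\lambda|}Q_{\lambda\rho}(n)\,G_{\rho,n},\qquad\deg Q_{\lambda\rho}\leq|\lambda|-|\rho|.$$
By Proposition \ref{product}, the central element $G_{\rho,n}\,G_{\sigma,n}$ is a sum of norms $N_{k,n}(h_k)$, with $k\leq|\rho|+|\sigma|$ and $h_k$ independent of $n$. We apply \eqref{expansion} to the sum and Proposition \ref{polynomial} to each of its terms. Again for every $n\geq0$, this gives
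$$G_{\rho,n}\,G_{\sigma,n}=\sum_{|\nu|\leq|\rho|+|\sigma|}R_{\rho\sigma}^{\nu}(n)\,\Gamma_{\nu,n},\qquad\deg R_{\rho\sigma}^{\nu}\leq|\rho|+|\sigma|-|\nu|.$$
The identity of the theorem follows, with $a_{\lambda\mu}^{\nu}=\sum_{\rho,\sigma}Q_{\lambda\rho}\,Q_{\mu\sigma}\,R_{\rho\sigma}^{\nu}$. Only partitions $\nu$ with $|\nu|\leq|\lambda|+|\mu|$ occur, and $a_{\lambda\mu}^{\nu}$ is a polynomial in $n$ over $\C(q)$ of degree at most $d=|\lambda|+|\mu|-|\nu|$.

It remains to remove the denominators in $q$. For every integer $n\geq m=|\nu|+\ell(\nu)$, the value $a_{\lambda\mu}^{\nu}(n,q)=[K_\nu]\,(\Gamma_{\lambda,n}\Gamma_{\mu,n})$ lies in $\Z[q,q^{-1}]$, because both factors have their coefficients in this ring. In Newton's interpolation formula
$$a_{\lambda\mu}^{\nu}(n,q)=\sum_{j=0}^{d}\binom{n-m}{j}\sum_{i=0}^{j}(-1)^{j-i}\binom{j}{i}\,a_{\lambda\mu}^{\nu}(m+i,q),$$
the inner sums are therefore in $\Z[q,q^{-1}]$, which ends the proof.
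\end{proof}

As an illustration, the first cases of \eqref{triangular} are
$$G_{(1),n}=\xi\,\Gamma_{(1),n}+n,\qquad G_{(2),n}=\xi\,\Gamma_{(2),n}+\Gamma_{(1),n},$$
$$G_{(1,1),n}=\xi^2\,\Gamma_{(1,1),n}+\xi\,(n-2)\,\Gamma_{(1),n}+\binom n2,$$
and \eqref{example} means that $(G_{(1),n})^2=G_{(1),n}+(q+q^{-1})\,G_{(1,1),n}+\xi\,(q+1+q^{-1})\,G_{(2),n}$. Squaring $\Gamma_{(1),n}=\xi^{-1}(G_{(1),n}-n)$, we find
$$(\Gamma_{(1),n})^2=(q+1+q^{-1})\,\Gamma_{(2),n}+(q+q^{-1})\,\Gamma_{(1,1),n}+(q-1)(n-1)\,\Gamma_{(1),n}+q\binom n2.$$
This agrees with the formula at the end of \cite{Mel10}, and each coefficient attains the degree allowed by Theorem \ref{main}.

We end with two remarks. First, the norms $N_{c\uparrow n}$ used in \cite{Mel10} are the elements $N_{k,n}(N_c)$, for certain $N_c\in\Zen_{k,q}$. The bound on the sizes that occur in their products is derived there from the theorem of Francis and Wang. Here it is the inequality $r\leq l$ in Proposition \ref{product}, and the filtration of Francis and Wang is a consequence. Secondly, at $q=1$ the element $G_{\lambda,n}$ becomes the image in $\C\sym_n$ of a class of partial permutations of Ivanov and Kerov \cite{IK99}, and Proposition \ref{product} sorts pairs of supports by the size of their union. The leading term of \eqref{triangular}, on the other hand, vanishes at $q=1$ for $\lambda\neq\emptyset$. The proof thus uses that $q$ is generic, and the theorem of Farahat and Higman is recovered by specializing the final identity.

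\begin{thebibliography}{WW12}

\bibitem[FH59]{FH59}
H.~K. Farahat and G.~Higman. The centres of symmetric group rings. \emph{Proc. Roy. Soc. London Ser. A}, 250:212--221, 1959.

\bibitem[FJ05]{FJ05}
A.~Francis and L.~Jones. On bases of centres of Iwahori-Hecke algebras of the symmetric group. \emph{J. Algebra}, 289:42--69, 2005. arXiv:math/0401036.

\bibitem[Fra99]{Fra99}
A.~Francis. The minimal basis for the centre of an Iwahori-Hecke algebra. \emph{J. Algebra}, 221:1--28, 1999.

\bibitem[FW09]{FW09}
A.~Francis and W.~Wang. The centers of Iwahori-Hecke algebras are filtered. In \emph{Representation Theory}, Contemp. Math. 478. Amer. Math. Soc., 2009. arXiv:0803.3361.

\bibitem[GR97]{GR97}
M.~Geck and R.~Rouquier. Centers and simple modules for Iwahori-Hecke algebras. In \emph{Finite Reductive Groups (Luminy, 1994)}, Progr. Math. 141, pages 251--272. Birkh\"auser, 1997.

\bibitem[IK99]{IK99}
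V.~Ivanov and S.~Kerov. The algebra of conjugacy classes in symmetric groups, and partial permutations. \emph{Zap. Nauchn. Sem. POMI}, 256:95--120, 1999.

\bibitem[Jon90]{Jon90}
L.~K. Jones. Centers of generic Hecke algebras. \emph{Trans. Amer. Math. Soc.}, 317:361--392, 1990.

\bibitem[Las06]{Las06}
A.~Lascoux. The Hecke algebra and structure constants of the ring of symmetric polynomials. arXiv:math/0602379, 2006.

\bibitem[Mat99]{Mat99}
A.~Mathas. \emph{Iwahori-Hecke Algebras and Schur Algebras of the Symmetric Group}. University Lecture Series 15. Amer. Math. Soc., 1999.

\bibitem[M\'el10]{Mel10}
P.-L. M\'eliot. Products of Geck-Rouquier conjugacy classes and the Hecke algebra of composed permutations. In \emph{FPSAC 2010}, DMTCS Proc. AN, pages 921--932, 2010. arXiv:1009.4285.

\bibitem[Ryb22]{Ryb22}
C.~Ryba. Stable centres of Iwahori-Hecke algebras of type A. arXiv:2207.06319, 2022.

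\bibitem[WW12]{WW12}
J.~Wan and W.~Wang. Frobenius map for the centers of Hecke algebras. arXiv:1208.4446, 2012.

\end{thebibliography}
\end{document}
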